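\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
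\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Finitely constrained quantum groups]{Finitely constrained self-similar quantum groups of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe and Robertson proved that the finitely constrained self-similar quantum group $A_\Pp$ of a pattern $\Pp$ of depth one is the free wreath product of itself by $\Pp$. We prove such a decomposition for every pattern of every depth, and we show that the Haar state is an amalgamated free product at each vertex of the tree. Among self-replicating quantum groups, either property characterises the finitely constrained ones. This fails without self-replication, and we give an exact criterion for that case too. We also determine how much of a pattern survives in $A_\Pp$. When $\Pp$ is finite-dimensional, either $A_\Pp$ is finite-dimensional or its von Neumann algebra is a finite direct sum of interpolated free group factors.
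\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a finite alphabet, $X^*$ the rooted tree of words in $X$, and $X^{[d]}$ its truncation at depth $d$. An automorphism $g$ of $X^*$ has a \textit{restriction} $g|_w$ at each vertex, given by $g\cdot(wv)=(g\cdot w)(g|_w\cdot v)$. A group $P\le\Aut(X^{[d]})$ of allowed patterns determines the \textit{finitely constrained} group
\[
G_P=\{g\in\Aut(X^*): \text{each } g|_w \text{ acts on $X^{[d]}$ as an element of $P$}\}.
\]
In depth one these groups are the infinitely iterated wreath products. Much of the interest lies in higher depth: the closure of the Grigorchuk group, for instance, is defined by patterns of depth four \cite{Gr05}. Grigorchuk \cite[Proposition~7.5]{Gr05} and \v{S}uni\'c \cite[Theorem~3]{Sunic07} showed that a closed level-transitive self-similar group is finitely constrained of depth $d$ exactly when it is regular branch over the stabiliser of level $d-1$. Bondarenko and Samoilovych \cite{BS13} explained how to decide which patterns occur in $G_P$, and whether $G_P$ is finite.

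The quantum theory builds on Wang's quantum permutation groups \cite{Wang98} and Bichon's free wreath product \cite{Bichon04}. In \cite{BR}, Brownlowe and Robertson studied the quantum automorphism groups $\A_X$ of $X^*$ and $\A_d$ of $X^{[d]}$, and attached a self-similar quantum group $A_\Pp$ to each quantum subgroup $\Pp$ of $\A_d$. Their main theorem \cite[Theorem~5.7]{BR} says that
\begin{equation}\label{eq:intro}
A_\Pp\cong A_\Pp\ast_w\Pp
\end{equation}
when $d=1$. Related work includes the description of the quantum automorphism groups of finite trees \cite{DKRSZ} and a study of the representations of $\A_X$ \cite{BR2}. Closest to this paper is the work of Fima and Troupel \cite{FT1,FT2}, who describe the operator algebras and Haar states of free wreath products through amalgamated free products. These results bear on patterns of depth one. We know of no earlier structure theorem for $A_\Pp$ when $d\ge2$.

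Here we remove the restriction on the depth, and we prove a converse. We extend the free wreath product so that \eqref{eq:intro} holds for every $\Pp$. The extension is defined by generators and relations, and in higher depth the relations can collapse the algebra, so we determine exactly what survives. We then show that every vertex other than the root splits $A_\Pp$ as an amalgamated free product in which the two factors are free for the Haar state. A self-replicating quantum group turns out to be finitely constrained if and only if it has this freeness property at the first level. This is our quantum counterpart of the theorem of Grigorchuk and \v{S}uni\'c. It needs no transitivity, and examples show that self-replication cannot be omitted and that freeness cannot be replaced by branching. The use of trees of algebras is modelled on \cite{FT1}. For a classical result of a similar kind, see the Markov processes which Fari\~na-Asategui \cite{FA} associates to fractal groups of finite type.

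Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:wreath} we prove \eqref{eq:intro} in all depths (Theorem~\ref{thm:wreath}). In Section~\ref{sec:patterns} we compute the kernel of $\Pp\to A_\Pp$ (Theorem~\ref{thm:portrait}), adapting the pruning procedure of \cite{BS13} from group elements to ideals. The classical criterion for all patterns to occur fails for quantum groups, but it holds in the self-replicating case. Section~\ref{sec:free} contains the freeness theorem and the characterisation (Theorems~\ref{thm:free} and~\ref{thm:char}). In Section~\ref{sec:finite} we combine these with results of Dykema to describe the von Neumann algebra of $A_\Pp$ for every finite-dimensional $\Pp$ (Theorem~\ref{thm:finite}). In particular, whenever $G_P$ is infinite, the von Neumann algebra of $A_{C(P)}$ is a direct sum of an explicit finite number of copies of $L(\FF_\infty)$.

\section{Preliminaries}\label{sec:prelim}

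In this section we recall the objects of \cite{BR} and two facts about amalgamated free products. Throughout, $2\le|X|<\infty$ and $d\ge1$. Homomorphisms preserve adjoints, and ideals of $C^*$-algebras are closed and two-sided. Two words that form a double subscript have the same length.

The $C^*$-algebra $\A_X$ is universal for projections $a_{u,v}$ satisfying
\begin{equation}\label{eq:relations}
a_{\varnothing,\varnothing}=1,\qquad a_{u,v}=\sum_{y\in X}a_{ux,vy}=\sum_{y\in X}a_{uy,vx}\quad(x\in X).
\end{equation}
Its comultiplication, counit and coinverse are given by $\Delta(a_{u,v})=\sum_wa_{u,w}\otimes a_{w,v}$, $\varepsilon(a_{u,v})=\delta_{u,v}$ and $\kappa(a_{u,v})=a_{v,u}$. We call $v$ the \textit{column} of $a_{u,v}$. Let $\cO$ be the $*$-algebra generated by the $a_{u,v}$, let $\cO_n$ be generated by those with $|v|\le n$, and let $\A_n$ be the closure of $\cO_n$. A family satisfying \eqref{eq:relations} up to level $n$ extends to all levels by $a_{us,vt}=\delta_{s,t}a_{u,v}$ for $u,v\in X^n$. So $\A_n$ is universal for such families.

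A Hopf $*$-algebra generated by coefficients of finite-dimensional unitary corepresentations has a faithful Haar state and embeds in its enveloping $C^*$-algebra \cite{DK94}. As is customary, we take compact quantum groups in this full form. The embedding shows that $\cO$ is the universal $*$-algebra for projections satisfying \eqref{eq:relations} with pairwise orthogonal terms in each sum.

A quantum subgroup of $\A_X$ is thus a quotient $A=\A_X/L$, where $L$ is the closure of a Hopf $*$-ideal $\cL$ of $\cO$, and then $L\cap\cO=\cL$. We write $q_L$ for the quotient map, $\cA=q_L(\cO)$ and $\cA_n=q_L(\cO_n)$, and we often write $a_{u,v}$ for $q_L(a_{u,v})$. The Haar state $h$ is a trace, because $\kappa^2=\id$. We write $L^\infty(A)=\cA''$ for the von Neumann algebra in the GNS representation of $h$.

A \textit{pattern of depth $d$} is a quantum subgroup $\Pp=\A_d/I$, and we use $q_I$, $\cI$, $\cP$ and $\cP_n$ in the same way. For example, the \textit{truncation} $A_{[d]}$ of $A$ is the pattern with Hopf $*$-algebra $\cA_d$.

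By the universal property there are homomorphisms $\theta_{u,v}\colon\A_X\to\A_X$ with $\theta_{u,v}(a_{s,t})=a_{us,vt}$. In particular $\theta_{u,v}(1)=a_{u,v}$. Checking on generators gives the following identities on $\cO$:
\begin{equation}\label{eq:theta}
\begin{gathered}
\theta_{u,v}\theta_{s,t}=\theta_{us,vt},\qquad \kappa\theta_{u,v}=\theta_{v,u}\kappa,\qquad \varepsilon\theta_{u,v}=\delta_{u,v}\varepsilon,\\
\Delta\theta_{u,v}=\sum_w(\theta_{u,w}\otimes\theta_{w,v})\Delta.
\end{gathered}
\end{equation}
The unital endomorphisms used in \cite{BR} are $\rho_v=\sum_u\theta_{u,v}$ and $\sigma_x=\sum_y\theta_{x,y}$. Since $\theta_{u,v}(a)=a_{u,v}\rho_v(a)$, the definitions given there can be put as follows.

\begin{definition}
A quantum subgroup $A$ of $\A_X$ is \textit{self-similar} if every $\theta_{u,v}$ descends to $A$. For a pattern $\Pp=\A_d/I$, let $J$ be the ideal of $\A_X$ generated by all the sets $\theta_{u,v}(I)$, and put $A_\Pp=\A_X/J$. Quantum subgroups of this form are \textit{finitely constrained of depth $d$}.
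\end{definition}

\begin{remark}\label{rmk:local}
By \eqref{eq:theta}, the sets $\theta_{u,v}(\cI)$ generate a Hopf $*$-ideal of $\cO$, and its closure is $J$. So the Hopf $*$-algebra $\cA_\Pp$ has a presentation on the generators $a_{u,v}$ in which each relation only involves columns from a single set $wX^{[d]}$.
\end{remark}

Suppose that $\cD$ is a unital subalgebra of $\cB_1$ and of $\cB_2$, and that $\cB_i=\cD\oplus\cB_i^\circ$ as $\cD$-bimodules. The normal form for the algebraic amalgamated free product (see \cite{Cohn} and \cite[\S1]{Wald}) is
\begin{equation}\label{eq:normalform}
\cB_1\ast_\cD\cB_2=\cD\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne i_2,\dots,i_{n-1}\ne i_n}\cB_{i_1}^\circ\otimes_\cD\cdots\otimes_\cD\cB_{i_n}^\circ.
\end{equation}
For $C^*$-algebras no complements are needed to avoid collapse. By Blackadar's theorem \cite[Theorem~3.1]{Bl78}, two $C^*$-algebras embed in their full free product amalgamated over a common subalgebra. We use this in the following form.

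\begin{lemma}\label{lem:glue}
Suppose that each vertex $v$ of a countable tree carries a nonzero unital $C^*$-algebra $B_v$. Suppose that each edge $\{v,v'\}$ carries a unital $C^*$-algebra with unital homomorphisms into $B_v$ and $B_{v'}$ that have the same kernel. Then the $B_v$ embed unitally in one $C^*$-algebra in such a way that the two homomorphisms of each edge coincide.
\end{lemma}

\begin{proof}
Divide each edge algebra by the common kernel. Attach the vertices one at a time using Blackadar's theorem, and take the inductive limit.
\end{proof}

\section{Free wreath products in arbitrary depth}\label{sec:wreath}

An element of $G_P$ amounts to some $p\in P$ and a family $(g_x)_{x\in X}$ in $G_P$ such that $g_x$ agrees with $p|_x$ on $X^{[d-1]}$. The matching condition is empty when $d=1$. In this section we add it to the free wreath product.

\begin{definition}\label{def:wreath}
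Let $\Pp=\A_d/I$ be a pattern, let $(A,\Phi)$ be a compact quantum group, and let $\alpha\colon\A_{d-1}\to A$ be a unital morphism of quantum groups. Write $\nu_x$ for the $x$th inclusion of $A$ in the unital free product $(\ast_{x\in X}A)\ast\Pp$. The \textit{free wreath product} $A\ast_w\Pp$ is the quotient of this free product by the relations
\begin{equation}\label{eq:wreathrel}
\nu_x(a)q_I(a_{x,y})=q_I(a_{x,y})\nu_x(a),\qquad \nu_x(\alpha(b))=q_I(\sigma_x(b)),
\end{equation}
for $x,y\in X$, $a\in A$ and $b\in\A_{d-1}$. If $A=\A_X/L$, we always take $\alpha=q_L|_{\A_{d-1}}$.
\end{definition}

Since $\A_0=\CC$, for $d=1$ this is \cite[Definition~5.5]{BR}. The amalgamation differs from Freslon's \cite{Fr}, in which the copies of $A$ are amalgamated with one another.

The maps $t_{x,y}(a)=\nu_x(a)q_I(a_{x,y})$ are homomorphisms from $A$ to $A\ast_w\Pp$, and
\begin{equation}\label{eq:t}
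\nu_x=\sum_yt_{x,y},\qquad t_{x,y}(\alpha(b))=q_I(\theta_{x,y}(b))\quad(b\in\A_{d-1}).
\end{equation}
In particular their ranges generate $A\ast_w\Pp$.

\begin{prop}
The algebra $A\ast_w\Pp$ is a compact quantum group, with comultiplication determined by
\begin{equation}\label{eq:Phiw}
\Phi_w\circ t_{x,y}=\sum_{z\in X}(t_{x,z}\otimes t_{z,y})\circ\Phi.
\end{equation}
\end{prop}

\begin{proof}
For Bichon's free wreath product $F=A\ast_w\A_1$ this is proved in \cite{Bichon04}; formula \eqref{eq:Phiw} is the product of the two formulas in \cite[Theorem~5.6]{BR}. The elements $t_{x,y}(\alpha(a_{u,v}))$ of $F$, indexed by $(xu,yv)$, satisfy \eqref{eq:relations} up to level $d$. So there is a unital homomorphism $\beta\colon\A_d\to F$ with $\beta\theta_{x,y}=t_{x,y}\alpha$ on $\A_{d-1}$. By \eqref{eq:theta} and \eqref{eq:Phiw} it is a morphism of quantum groups. Hence the comultiplication of $F$ descends to the quotient $F'$ by the ideal generated by $\beta(I)$. The counit kills this ideal, so $F'\ne0$.

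We have $\beta\sigma_x=\nu_x\alpha$, so $\beta$ and the $\nu_x$ induce a homomorphism $A\ast_w\Pp\to F'$. By \eqref{eq:t}, the canonical map $F\to A\ast_w\Pp$ carries $\beta$ to $q_I$, and so descends to $F'$. The two maps are mutually inverse on generators.
\end{proof}

We say that a quantum subgroup $A=\A_X/L$ \textit{satisfies the $\Pp$-recursion} if there is an isomorphism of quantum groups $A\to A\ast_w\Pp$ with
\begin{equation}\label{eq:recursion}
a_{xu,yv}\longmapsto q_I(a_{x,y})\,\nu_x(q_L(a_{u,v})).
\end{equation}

\begin{thm}\label{thm:wreath}
Let $\Pp=\A_d/I$ be a pattern of any depth. A quantum subgroup $A=\A_X/L$ satisfies the $\Pp$-recursion if and only if $L$ is generated by $I$ and the sets $\theta_{x,y}(L)$, $x,y\in X$. In particular
\[
A_\Pp\cong A_\Pp\ast_w\Pp,
\]
and every solution of the $\Pp$-recursion is a self-similar quantum subgroup of $A_\Pp$.
\end{thm}

\begin{proof}
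Let $L'$ be the ideal generated by $I$ and the $\theta_{x,y}(L)$. The elements on the right of \eqref{eq:recursion} satisfy \eqref{eq:relations}: the relations at the root hold in $\Pp$, and the others are images of relations in $A$ under the maps $t_{x,y}$. So there is a unital homomorphism $\pi\colon\A_X\to A\ast_w\Pp$ with $\pi\theta_{x,y}=t_{x,y}q_L$. It is surjective, and it respects the comultiplications by \eqref{eq:theta} and \eqref{eq:Phiw}. By \eqref{eq:t} it agrees with $q_I$ on $\A_d$. Hence $L'\subseteq\ker\pi$.

Conversely, $q_{L'}\sigma_x$ descends to $A$, and $q_{L'}|_{\A_d}$ descends to $\Pp$. These maps respect \eqref{eq:wreathrel}, since $\sigma_x(a)a_{x,y}=\theta_{x,y}(a)=a_{x,y}\sigma_x(a)$. They therefore induce $\phi\colon A\ast_w\Pp\to\A_X/L'$, and $\phi\pi=q_{L'}$ on generators. So $\ker\pi=L'$, which proves the first assertion.

By \eqref{eq:theta}, $J$ is generated by $I$ and the $\theta_{x,y}(J)$. Finally, if $L=L'$, then $L$ contains $I$ and is invariant under every $\theta_{x,y}$, so it contains $J$.
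\end{proof}

\section{Realising patterns}\label{sec:patterns}

Classically, every element of $P$ occurs in $G_P$ as soon as each restriction $p|_x$ of an element of $P$ is the truncation of an element of $P$ \cite[Section~2]{BS13}. In this section we find what replaces this criterion for quantum groups. Fix a pattern $\Pp=\A_d/I$, and define $\iota,\vartheta_{x,y}\colon\A_{d-1}\to\Pp$ by $\iota(b)=q_I(b)$ and $\vartheta_{x,y}(b)=q_I(\theta_{x,y}(b))$.

\subsection{Portraits}

\begin{definition}
A \textit{portrait} for $\Pp$ is a family $(K_{u,v})$ of ideals of $\Pp$, possibly equal to $\Pp$, such that
\begin{equation}\label{eq:portrait}
\iota^{-1}(K_{ux,vy})=\vartheta_{x,y}^{-1}(K_{u,v})
\end{equation}
for all words $u,v$ of equal length and all $x,y\in X$. For an ideal $L\supseteq J$ of $\A_X$, the \textit{portrait of $\A_X/L$} is given by $K_{u,v}=\{q_I(a):a\in\A_d,\ \theta_{u,v}(a)\in L\}$.
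\end{definition}

The latter family is a portrait, because both sides of \eqref{eq:portrait} equal $\{b:\theta_{ux,vy}(b)\in L\}$. We order portraits by inclusion at every index.

\begin{thm}\label{thm:portrait}
Every portrait for $\Pp$ is the portrait of a quotient $C^*$-algebra of $A_\Pp$. Consequently the portrait of $A_\Pp$ is the least portrait, and the kernel of $\Pp\to A_\Pp$ is the least ideal that occurs as $K_{\varnothing,\varnothing}$ in a portrait.
\end{thm}

\begin{proof}
Let $(K_{u,v})$ be a portrait. If $K_{\varnothing,\varnothing}=\Pp$, then \eqref{eq:portrait} forces $K_{u,v}=\Pp$ for all $u,v$, and we take the zero quotient. So assume that $K_{\varnothing,\varnothing}\ne\Pp$.

For $v\in X^*$ put $B_v=\bigoplus_{|u|=|v|}\Pp/K_{u,v}$, and let $f_{u,v}\colon\A_d\to B_v$ be the natural map onto the summand indexed by $u$. To the edge $\{v,vy\}$ we attach the algebra $\bigoplus_{u,x}\A_{d-1}$ and the maps
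\[
(b_{u,x})\mapsto\sum_{u,x}f_{u,v}(\theta_{x,y}(b_{u,x}))\in B_v,\qquad
(b_{u,x})\mapsto\sum_{u,x}f_{ux,vy}(b_{u,x})\in B_{vy}.
\]
The projections $a_{x,y}$, $x\in X$, are orthogonal with sum $1$, so both maps are unital homomorphisms. By \eqref{eq:portrait} they have the same kernel. In particular every $B_v$ is nonzero. Lemma~\ref{lem:glue} gives a $C^*$-algebra $Q$, containing all the $B_v$, in which
\[
f_{u,v}(\theta_{x,y}(b))=f_{ux,vy}(b)\qquad(b\in\A_{d-1}).
\]

Put $c_{u,v}=f_{u,v}(1)$. Induction on $|s|$ gives $f_{u,v}(a_{s,t})=c_{us,vt}$ for $|s|\le d$. Taking $|s|=1$ shows that the $c_{u,v}$ satisfy \eqref{eq:relations}. The resulting homomorphism $\Pi\colon\A_X\to Q$ satisfies $\Pi\theta_{u,v}=f_{u,v}$ on $\A_d$. So $\ker\Pi$ contains $J$, and $\A_X/\ker\Pi$ has the given portrait. The remaining assertions follow because the portrait of $\A_X/L$ increases with $L$.
\end{proof}

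\begin{remark}\label{rmk:prune}
If $\Pp$ is finite-dimensional, the least portrait can be found in finitely many steps. Call $K'$ an \textit{$(x,y)$-successor} of $K$ if $\iota^{-1}(K')=\vartheta_{x,y}^{-1}(K)$. Start with the finite set of all ideals, and repeatedly delete any ideal that has no remaining $(x,y)$-successor for some $(x,y)$. The survivors are exactly the ideals that occur at the root of a portrait. The part of a portrait starting at $(ux,vy)$ may be replaced by any portrait whose root is an $(x,y)$-successor of $K_{u,v}$. Hence, in the least portrait, $K_{\varnothing,\varnothing}$ is the least survivor and $K_{ux,vy}$ is the least surviving $(x,y)$-successor of $K_{u,v}$.
\end{remark}

The same method controls the restriction maps on the whole of $A_\Pp$.

\begin{prop}\label{prop:kernel}
The kernel of $\theta_{x,y}\colon A_\Pp\to A_\Pp$ is generated as an ideal by its intersection with $q_J(\A_{d-1})$.
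\end{prop}

\begin{proof}
Let $N_{x,y}\subseteq\ker\theta_{x,y}$ be the ideal generated by this intersection. Put $C_y=\bigoplus_xA_\Pp/N_{x,y}$, and let $g_{x,y}\colon\A_X\to C_y$ be the natural map onto the summand indexed by $x$. The maps $g_{x,y}$ and $q_J\theta_{x,y}$ have the same kernel on $\A_{d-1}$. Apply Lemma~\ref{lem:glue} to the star with centre $A_\Pp$, leaves $C_y$ and edge algebras $\bigoplus_x\A_{d-1}$. This gives a $C^*$-algebra $Q$ in which $g_{x,y}$ and $q_J\theta_{x,y}$ agree on $\A_{d-1}$.

In particular $g_{x,y}(1)=q_J(a_{x,y})$, so there is a unital homomorphism $\Pi\colon\A_X\to Q$ with $\Pi\theta_{x,y}=g_{x,y}$ for all $x,y$. It agrees with $q_J$ on $\A_d$. So it kills $I$ and each $\theta_{x,y}(J)$, and hence it kills $J$. Thus $\theta_{x,y}(a)\in J$ implies $g_{x,y}(a)=0$, that is, $q_J(a)\in N_{x,y}$.
\end{proof}

\subsection{Self-replicating patterns}

We call a self-similar group $G$ self-replicating if, for each $y\in X$, restriction at $y$ maps the stabiliser of $y$ onto $G$. We do not require transitivity.

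\begin{definition}
A self-similar quantum group $A$ is \textit{self-replicating} if each $\theta_{y,y}\colon\cA\to\cA$ is injective. A pattern $\Pp$ is \textit{restriction-closed} if each $\theta_{x,y}$ descends to a map $\cP_{d-1}\to\cP$. It is \textit{self-replicating} if in addition these maps are injective for $x=y$.
\end{definition}

Every pattern of depth one is self-replicating, as is every truncation of a self-replicating quantum group.

\begin{lemma}\label{lem:haar}
In a self-replicating quantum group or pattern we have
\[
h(\theta_{x,y}(b))=h(a_{x,y})h(b)
\]
for all $b$ in $\cA$ or $\cP_{d-1}$, respectively. In particular $\theta_{x,y}$ is injective there whenever $a_{x,y}\ne0$.
\end{lemma}

\begin{proof}
Put $\omega=h\theta_{x,y}$. Multiply the identity $(h\otimes\id)\Delta(\theta_{x,y}(b))=\omega(b)1$ by $a_{y,y}$. By \eqref{eq:theta} we obtain
\[
\theta_{y,y}\big((\omega\otimes\id)\Delta(b)\big)=\theta_{y,y}(\omega(b)1).
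\]
Cancelling $\theta_{y,y}$ and applying $h$ gives $\omega(1)h(b)=\omega(b)$. The last assertion follows from the faithfulness of $h$.
\end{proof}

\begin{thm}\label{thm:realise}
If $\Pp$ is a self-replicating pattern of depth $d$, then $A_\Pp$ is self-replicating and $(A_\Pp)_{[d]}=\Pp$.
\end{thm}

\begin{proof}
The ideal $R=\{p\in\Pp:h(p^*p)=0\}$ meets $\cP$ only in $0$. By Lemma~\ref{lem:haar} and continuity, $\vartheta_{x,y}^{-1}(R)=\iota^{-1}(R)$ if $q_I(a_{x,y})\ne0$. Otherwise $\vartheta_{x,y}=0$. So we get a portrait by putting $K_{u,v}=R$ when $q_I(a_{u_i,v_i})\ne0$ for every position $i$, and $K_{u,v}=\Pp$ otherwise. By Theorem~\ref{thm:portrait} the kernel of $\Pp\to A_\Pp$ lies in $R$. Hence $\cP$ embeds in $\cA_\Pp$, which says that $(A_\Pp)_{[d]}=\Pp$.

The Haar state of $A_\Pp$ therefore restricts to that of $\cP$. If $b\in q_J(\A_{d-1})$ and $\theta_{y,y}(b)=0$, then $h(b^*b)=0$ by Lemma~\ref{lem:haar}, since $a_{y,y}\ne0$. By Proposition~\ref{prop:kernel}, the whole kernel of $\theta_{y,y}$ lies in the ideal $\{a:h(a^*a)=0\}$, which meets $\cA_\Pp$ only in $0$.
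\end{proof}

A restriction-closed pattern, on the other hand, can collapse completely.

\begin{example}\label{eg:collapse}
Let $S$ be a finite set and $X=\{0\}\sqcup(S\times\{\pm1\})$. Let $\Gamma$ be a group generated by elements $s_n$, for $s\in S$ and $n\ge0$, with $s_n^2=1$. We make $C^*(\Gamma)$ a quantum subgroup of $\A_X$ through the map $q$ given by
\[
a_{0^n,0^n}\mapsto1,\qquad a_{0^n(s,i)u,\,0^n(s,j)u}\mapsto\tfrac12(1+ij\,s_n)\quad(u\in X^*),
\]
with all other generators sent to $0$. For $(x,y)\ne(0,0)$ we have $q\theta_{x,y}=\varepsilon(\cdot)q(a_{x,y})$. So $C^*(\Gamma)$ is self-similar exactly when the shift $s_n\mapsto s_{n+1}$ defines an endomorphism, and then the shift is $\theta_{0,0}$. In the same way, a group generated by elements $s_0,s_1$, for $s\in S$, with $s_0^2=s_1^2=1$ gives a pattern of depth two.

Now take $S=\{s,t\}$ and $\Pp=C^*(\Sym(4))$, with
\[
s_0=(1\,2),\qquad t_0=(3\,4),\qquad s_1=1,\qquad t_1=(2\,3).
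\]
The shift defines a homomorphism on $\langle s_0,t_0\rangle\cong\ZZ_2^2$, so $\Pp$ is restriction-closed. In $A_\Pp$, the unital endomorphism $\theta_{0,0}$ sends $s_0$ to $1$. Since $t_0$ is conjugate to $s_0$, it follows that $t_1=\theta_{0,0}(t_0)=1$ in $A_\Pp$. So the image of $\Sym(4)$ is trivial, and $a_{x,y}=0$ for $x\ne y$. By self-similarity, $A_\Pp=\CC$.
\end{example}

\section{Freeness}\label{sec:free}

For a Haar-random element of $G_P$, the action on a subtree $wX^*$ and the action on the rest of the tree are independent once the action on $wX^{[d-1]}$ is known. In this section we show that in $A_\Pp$ independence becomes freeness, and we prove a converse.

\subsection{The Haar state}

Let $A$ be a quantum subgroup of $\A_X$, and give $\cA$ the inner product $h(a^*b)$. By a \textit{coideal} we mean a subspace $V$ with $\Delta(V)\subseteq\cA\otimes V$. A \textit{coideal subalgebra} is a unital $*$-subalgebra which is a coideal. The following facts are standard.

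\begin{lemma}\label{lem:coideal}
Let $V$ be a coideal. Then $V$ is a sum of finite-dimensional coideals, $V^\perp$ is a coideal, and $\cA=V\oplus V^\perp$. If $V$ has a finite orthonormal basis $(e_j)$, then
\begin{equation}\label{eq:basis}
\sum_je_je_j^*=\sum_je_j^*e_j=(\dim V)1.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\dim V<\infty$, and write $\Delta(e_j)=\sum_ic_{ij}\otimes e_i$. The matrix $c$ has inverse $(\kappa(c_{ij}))_{i,j}$, and invariance of $h$ gives $c^*c=1$. So $c$ is unitary. If $c$ is block triangular, then $c^*=c^{-1}$ has the same shape, so $c$ is block diagonal. Thus the orthogonal complement in $V$ of a smaller coideal is a coideal. The first assertions follow, because $\cA$ is the orthogonal direct sum of the coefficient spaces of its irreducible corepresentations, and every coideal is the sum of its intersections with these spaces.

Since $cc^*=1$, the element $z=\sum_je_je_j^*$ satisfies $\Delta(z)=1\otimes z$. So $z$ is a scalar, and $h(z)=\dim V$. For the other sum, apply this to the coideal $V^*$, which has orthonormal basis $(e_j^*)$.
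\end{proof}

Let $\cD\subseteq\cB_1\cap\cB_2$ be coideal subalgebras, and put $\cB_i^\circ=\cB_i\cap\cD^\perp$. As $h$ is a trace, $\cB_i=\cD\oplus\cB_i^\circ$ as $\cD$-bimodules. A \textit{reduced word} is a nonempty product whose factors lie alternately in $\cB_1^\circ$ and $\cB_2^\circ$. The algebras $\cB_1$ and $\cB_2$ are \textit{free over $\cD$} if $h$ vanishes on all reduced words.

In that case the reduced words are orthogonal to $\cD$. The orthogonal projection onto $\cD$ extends to the trace-preserving conditional expectation $E$ onto $\cD''$. So by continuity $(\cB_1\cup\cB_2)''$ is the tracial amalgamated free product $\cB_1''\ast_{\cD''}\cB_2''$. Freeness passes to smaller coideal subalgebras containing $\cD$, and it implies that $\cB_2^\circ\perp\cB_1$.

For $S\subseteq X^*$, the generators with column in $S$ generate a coideal subalgebra $\cA(S)$. If $A$ is self-similar, then
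\begin{equation}\label{eq:columns}
\cA(wX^{[n]})=\bigoplus_{|u|=|w|}\theta_{u,w}(\cA_n),
\end{equation}
where the summands have units $a_{u,w}$. For $w\in X^*$ we put
\begin{align*}
\cD_w&=\cA(wX^{[d-1]}), & \cB_w&=\cA(wX^{[d]}),\\
\cC_w&=\cA(wX^*), & \cR_w&=\cA(X^*\setminus wX^dX^*).
\end{align*}
If $v\notin wX^*$, then $vX^{[d]}$ does not meet $wX^dX^*$. Hence
\begin{equation}\label{eq:inclusions}
\cD_{vy}\subseteq\cB_v\cap\cB_{vy}\quad(y\in X),\qquad \cB_v\subseteq\cR_w\quad(v\notin wX^*).
\end{equation}

\begin{definition}
Let $w\ne\varnothing$. We say that $A$ is \textit{$d$-free at $w$} if $\cR_w$ and $\cC_w$ are free over $\cD_w$.
\end{definition}

\begin{thm}\label{thm:free}
Let $\Pp$ be any pattern of depth $d$, and let $A=A_\Pp$. Then $A$ is $d$-free at every $w\ne\varnothing$, and
\[
\cA=\cR_w\ast_{\cD_w}\cC_w,\qquad L^\infty(A)=\cR_w''\ast_{\cD_w''}\cC_w''.
\]
For $w\in X$ the same holds for every $A$ that satisfies the $\Pp$-recursion.
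\end{thm}

\begin{proof}
The sets $S=X^*\setminus wX^dX^*$ and $T=wX^*$ cover $X^*$, and $S\cap T=wX^{[d-1]}$. So each $a_{u,v}$ determines an element of $\cR_w\ast_{\cD_w}\cC_w$, taken in the first factor if $v\in S$ and in the second if $v\in T$. By Remark~\ref{rmk:local}, each defining relation of $\cA$ involves only columns from $S$ or only columns from $T$. It therefore holds for these elements. This gives an inverse to the canonical map $\cR_w\ast_{\cD_w}\cC_w\to\cA$.

Let $V\subseteq\cA$ be the span of the reduced words. By \eqref{eq:normalform}, $1\notin V$. By Lemma~\ref{lem:coideal}, $\cR_w^\circ$ and $\cC_w^\circ$ are coideals, and hence so is $V$. For $a\in V$ we therefore have
\[
h(a)1=(h\otimes\id)\Delta(a)\in V,
\]
and so $h(a)=0$. This proves freeness.

Now let $A=\A_X/L$ satisfy the $\Pp$-recursion. The sets $\cI$ and $\theta_{x,y}(\cL)$ generate a Hopf $*$-ideal of $\cO$. Its closure is $L$ by Theorem~\ref{thm:wreath}, so it equals $\cL$. Thus $\cA$ has a presentation in which each relation involves only columns from $X^{[d]}$ or only columns from one set $yX^*$. For $w\in X$ each of these sets lies in $S$ or in $T$, and the same proof applies.
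\end{proof}

\subsection{Characterising finitely constrained quantum groups}

\begin{thm}\label{thm:char}
Let $A$ be a self-similar quantum group, let $d\ge1$, and put $\Pp=A_{[d]}$. Consider the following conditions.
\begin{enumerate}
\item $A$ is finitely constrained of depth $d$.
\item $A$ is $d$-free at every $w\ne\varnothing$, and its portrait is the least portrait for $\Pp$.
\item $A$ satisfies the $\Pp$-recursion $A\cong A\ast_w\Pp$.
\item $A$ is $d$-free at every $y\in X$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $A$ is self-replicating, all four conditions are equivalent.
\end{thm}

Together with Theorem~\ref{thm:realise}, this shows that $\Pp\mapsto A_\Pp$ is a bijection from the self-replicating patterns of depth $d$ onto the self-replicating quantum groups satisfying (4). For the proof we need to compare two Haar states.

\begin{lemma}\label{lem:compare}
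Let $f\colon\cA'\to\cA$ be the quotient map between two nested quantum subgroups of $\A_X$. Let $\cB_1,\cB_2$ be coideal subalgebras of $\cA'$ which are free over $\cD$, and suppose that $f(\cB_1),f(\cB_2)$ are free over $f(\cD)$. If $f$ is injective on $\cB_1$ and on $\cB_2$, then it is injective on the algebra they generate.
\end{lemma}

\begin{proof}
Let $h'$ and $h$ be the Haar states. For $b\in\cB_i$, the element $(hf\otimes\id)\Delta(b)$ lies in $\cB_i$, and $f$ maps it to $h(f(b))1$. So it equals $h(f(b))1$. Applying $h'$ gives $h'(b)=h(f(b))$. Thus $f$ preserves inner products on each $\cB_i$, and it sends reduced words to reduced words. The algebra generated by $\cB_1$ and $\cB_2$ is spanned by $\cD$ and the reduced words, so $h'=hf$ on it. Since $h'$ is faithful, $f$ is injective there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Write $A=\A_X/L$. Self-similarity gives $J\subseteq L$, so there is a quotient map $f\colon\cA'\to\cA$, where $\cA'=\cA_\Pp$. It is injective on $\cA'_d$. The ideal of any pattern of depth $d$ that defines $A$ is contained in $I$. So (1) is equivalent to $A=A_\Pp$. Theorems~\ref{thm:wreath}, \ref{thm:portrait} and~\ref{thm:free} now give $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)\Rightarrow(4)$. Below, primes indicate subalgebras of $\cA'$.

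Assume (2). Then $A$ and $A_\Pp$ have the same portrait, so by \eqref{eq:columns} the map $f$ is injective on every $\cB'_w$. List the words as $w_0=\varnothing,w_1,w_2,\dots$ in order of length, and let $\cN_k$ be generated by $\cB'_{w_0},\dots,\cB'_{w_k}$. By \eqref{eq:inclusions} we have $\cD'_{w_k}\subseteq\cN_{k-1}\subseteq\cR'_{w_k}$. So $\cN_{k-1}$ and $\cB'_{w_k}$ are free over $\cD'_{w_k}$, and the same is true of their images under $f$. By Lemma~\ref{lem:compare} and induction, $f$ is injective on every $\cN_k$. This gives (1).

Now assume (4), with $A$ self-replicating. Suppose that $f$ is injective on $\cA'_n$ for some $n\ge d$. Let $b\in\cA'_n$ satisfy $f(\theta_{x,y}(b))=0$, that is, $\theta_{x,y}(f(b))=0$. By Lemma~\ref{lem:haar}, either $f(b)=0$ or $f(a_{x,y})=0$. In both cases $\theta_{x,y}(b)=0$. So by \eqref{eq:columns}, $f$ is injective on each $\cA'(yX^{[n]})$.

Adjoin these algebras to $\cA'_d$ one at a time. When we come to the letter $y$, the algebra built so far lies between $\cD'_y$ and $\cR'_y$, so Lemma~\ref{lem:compare} applies. Hence $f$ is injective on $\cA'_{n+1}$, and (1) follows by induction.
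\end{proof}

We finish this section with two examples which show that Theorem~\ref{thm:char} cannot be simplified in the obvious ways. The first shows that, without self-replication, neither (3) nor (4) implies (1).

\begin{example}
We use the construction of Example~\ref{eg:collapse} with $S=\{e,f,g,m\}$. Let $\Gamma$ be defined by the relations $s_n^2=1$ and, for all $n\ge0$,
\begin{gather*}
f_{n+1}=g_n,\qquad g_{n+1}=1,\qquad (e_ne_{n+1})^3=1,\\
m_n=e_{n+1}f_nm_{n+1}e_{n+1},\qquad m_{n+2}=1.
\end{gather*}
Then $A=C^*(\Gamma)$ is self-similar, and $\Pp=A_{[2]}=C^*(F)$, where $F=\langle s_0,s_1:s\in S\rangle$.

The relations show that the elements $s_0$ normally generate $\Gamma$. For $x\ne0$, \eqref{eq:wreathrel} gives $\nu_x(s_0)=1$, so $\nu_x$ is trivial on $\Gamma$. For $x=0$ it only says that $\nu_0(s_0)=s_1$. Writing $s_{n+1}$ for $\nu_0(s_n)$, we see that $A\ast_w\Pp$ is the $C^*$-algebra of the group presented by the relations of $F$ and the shifts of the relations of $\Gamma$. These all hold in $\Gamma$, and they include each defining relation other than $m_2=1$. They also imply that $m_2=e_3f_2m_3e_3=1$. So $A$ satisfies the $\Pp$-recursion.

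Eliminating generators gives $\Gamma=V\ast U$, where $V=\langle f_0,m_1\rangle\cong\ZZ_2^2$ and $U=\langle e_n\mid e_n^2,(e_ne_{n+1})^3\rangle$. Here $g_0=e_2m_1e_2$ and $m_0=e_1f_0m_1e_1$. Sending $e_n$ to the transposition $(n\ \ n{+}1)$ shows that $e_2\notin\langle e_0,e_1\rangle$. So the normal form in $V\ast U$ gives
\[
F=V\ast\langle e_0,e_1\rangle\ast\langle g_0\rangle.
\]
Thus $F$ has a character which is $-1$ on $m_0$ and $m_1$, and $1$ on the other elements $s_0,s_1$.

Let $\gamma\in\Aut(X^*)$ exchange $0^n(m,1)u$ and $0^n(m,-1)u$ for all $n$ and $u$, and fix all other words. Its action on $X^{[2]}$ corresponds to this character, and each of its restrictions is $\gamma$ or the identity. So evaluation at $\gamma$ is a character of $A_\Pp$. It does not factor through $A$, since $m_2=1$ in $\Gamma$. Hence $A\ne A_\Pp$.
\end{example}

The second example shows that branching, unlike freeness, does not force a quantum group to be finitely constrained. It uses a lemma that we need again later.

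\begin{lemma}\label{lem:commute}
Let $\cB_1$ and $\cB_2$ be coideal subalgebras which are free over $\cD$, with $\cB_2\ne\cD$. If $z\in\cB_1''$ commutes with $\cB_2$, then $z=E(z)$.
\end{lemma}

\begin{proof}
Put $z^\circ=z-E(z)$. For $e\in\cB_2^\circ$ we have $z^\circ e=ez^\circ+[e,E(z)]$. By freeness, $z^\circ e$ is orthogonal to $ez^\circ$ and to $\cB_2''$. So $z^\circ e=0$. Applying \eqref{eq:basis} to a nonzero finite-dimensional coideal in $\cB_2^\circ$ gives $z^\circ=0$.
\end{proof}

\begin{example}
Let $|X|\ge3$. The commutators $[a_{x,y},a_{s,t}]$, with $x,y\in X$ and $s,t$ arbitrary, generate a Hopf $*$-ideal of $\cO$. So their images under all the $\theta_{u,v}$ define a self-similar quantum group $A$. It has $C(\Aut(X^*))$ as a quotient, so it is level-transitive, in the sense that no $a_{u,v}$ vanishes.

The formula $\psi(a_{xu,yv})=\delta_{x,y}\nu_x(a_{u,v})$ defines a surjective morphism $\psi\colon A\to\ast_{x\in X}A$. Indeed, the commutators are killed because each $\psi(a_{x,y})$ is a scalar, and their images are killed because $\psi\theta_{x,y}=\delta_{x,y}\nu_x$. So $A$ is self-replicating. It also branches over itself: it contains the free product, and hence the direct product, of copies of itself acting on the subtrees $xX^*$. A closed subgroup of $\Aut(X^*)$ with these properties is finitely constrained of depth one.

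However, $A$ is not finitely constrained of any depth $d$. Suppose that it were, and take distinct $x,y\in X$. The element $a_{x,x}\in\cR_y$ is central, and the images in $C(\Aut(X^*))$ show that $\cC_y\ne\cD_y$. By Theorem~\ref{thm:free} and Lemma~\ref{lem:commute}, $a_{x,x}\in\cD_y$. Then the action of a tree automorphism on $yX^{[d-1]}$ would determine whether it fixes $x$. This is false for $|X|\ge3$.
\end{example}

\section{Finite-dimensional patterns}\label{sec:finite}

In this section we describe $L^\infty(A_\Pp)$ when $\Pp$ is a finite quantum group. This covers every classical pattern group.

\subsection{A dichotomy}

\begin{thm}\label{thm:finite}
Let $\Pp$ be a finite-dimensional pattern of depth $d$ with least portrait $(K_{u,v})$, and let $A=A_\Pp$.
\begin{enumerate}
\item If $\iota(\A_{d-1})+K_{x,y}=\Pp$ for all $x,y\in X$, then $A\cong\Pp/K_{\varnothing,\varnothing}$ is finite-dimensional.
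\item Otherwise $L^\infty(A)$ is a finite direct sum of interpolated free group factors.
\item If $\cA\ne\cA_n$ for every $n$, then each of these factors is $L(\FF_\infty)$.
\end{enumerate}
\end{thm}

By Remark~\ref{rmk:prune}, a finite computation decides between (1) and (2). The recent preprint \cite{OAI} announces that all interpolated free group factors are isomorphic. We do not use this result; with it, the conclusion of (3) holds throughout case (2).

We use the following results. Here $D$ is finite-dimensional, and all free products are taken with respect to faithful normal tracial states, denoted by $\tau$.
\begin{itemize}
\item[(F1)] Consider the finite direct sums of matrix algebras, algebras $L^\infty[0,1]\otimes M_n$, hyperfinite $\mathrm{II}_1$ factors, and factors $L(\FF_s)$ with $1<s<\infty$. This class is closed under free products amalgamated over $D$. Also, $N\ast_DB$ is a factor whenever $N$ is a $\mathrm{II}_1$ factor. See \cite[Theorems~4.4 and~2.1]{Dyk11}.
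\item[(F2)] The \textit{standard embeddings} $L(\FF_s)\to L(\FF_t)$, $s<t$, of \cite[Section~4]{Dyk93} are closed under composition, and the limit of a chain of them with parameters $s_k$ is $L(\FF_{\sup s_k})$. An embedding is standard if and only if its compression by a nonzero projection $p$ is standard, and compression divides $t-s$ by $\tau(p)^2$. The inclusion $L(\FF_s)\subseteq L(\FF_s)\ast Q$ is standard with $t-s=1$ if $Q=L(\ZZ)$, and with $t-s=2\lambda(1-\lambda)$ if $Q=\CC^2$ has weights $\lambda,1-\lambda$.
\item[(F3)] If $N$ is diffuse, then every element of $N\ast_DB$ that commutes with $N$ lies in $N$ \cite[Theorem~1.1]{IPP}.
\end{itemize}

The proof of Theorem~\ref{thm:finite} takes four lemmas. The first follows Dykema's arguments in \cite{Dyk11}. For a finite-dimensional tracial $C^*$-algebra $B$, put $\mu(B)=\sum_i\tau(p_i)^2$, where we choose one minimal projection $p_i$ from each simple summand.

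\begin{lemma}\label{lem:standard}
Let $N=L(\FF_s)$ with $s<\infty$, and let $D\subsetneq B$ be finite-dimensional. Then $N\subseteq M=N\ast_DB$ is a standard embedding with $t-s=\mu(D)-\mu(B)$.
\end{lemma}

\begin{proof}
We can pass from $D$ to $B$ by first duplicating simple summands and then merging them. For $D\subseteq B'\subseteq B$ we have $M=(N\ast_DB')\ast_{B'}B$. So it suffices to treat a single step. Note that $M$ is a factor by (F1).

Suppose that a summand $M_k$ of $D$ is embedded diagonally in $M_k\oplus M_k$, and let $p$ be a minimal projection of this summand. Since $pDp=\CC p$, the elements of trace zero in $pNp$ and in $pBp\cong\CC^2$ are orthogonal to $D$. Also $B$ is generated by $D$ and $pBp$. Hence $pMp=pNp\ast\CC^2$. If $p$ splits into projections of traces $\lambda_1$ and $\lambda_2$, then by (F2) the embedding is standard with $t-s=2\lambda_1\lambda_2=\mu(D)-\mu(B)$.

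Suppose instead that summands $M_k\oplus M_l$ of $D$ are merged into $M_{k+l}$, and take minimal projections $p\in M_k$ and $p'\in M_l$. Choose partial isometries $v\in B$ and $c\in N$ from $p$ to $p'$. The unitary $u=c^*v$ of $pMp$ generates $pMp$ together with $pNp$. The elements $v$ and $v^*$, the spaces $pNp'$ and $p'Np$, and the elements of trace zero in $pNp$ and $p'Np'$ are all orthogonal to $D$. Consider a product $b_0u^{\epsilon_1}b_1\cdots u^{\epsilon_n}b_n$ with $n\ge1$, $\epsilon_i=\pm1$ and $b_i\in pNp$, where $\tau(b_i)=0$ whenever $\epsilon_i\ne\epsilon_{i+1}$. On substituting $u=c^*v$, every element of $N$ that stands between two letters from $\{v,v^*\}$ is orthogonal to $D$. So the product has trace zero. Thus $pMp=pNp\ast L(\ZZ)$, and the embedding is standard with $t-s=\tau(p)^2=\mu(D)-\mu(B)$.
\end{proof}

\begin{lemma}\label{lem:lagrange}
Let $\cD$ be a finite-dimensional coideal subalgebra.
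\begin{enumerate}
\item If $z$ is a nonzero central projection of $\cD$, then $\mu(\cD z)=(h(z)\dim\cD)^{-1}$ for the normalised trace on $\cD z$.
\item If $\cB\supsetneq\cD$ is a coideal subalgebra, then $\dim\cB\ge2\dim\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:basis}, left multiplication by $b$ on $\cD$ has trace $\sum_jh(e_j^*be_j)=h(b)\dim\cD$. So a minimal projection of a summand $M_n$ has Haar trace $n/\dim\cD$, and $\dim(\cD z)=h(z)\dim\cD$. This gives (1).

For (2) we may assume that $\dim\cB<\infty$. The counit gives a one-dimensional summand of $\cD$, whose unit has trace $1/\dim\cD$. By the above, the trace of a projection in $\cB$ is a multiple of $1/\dim\cB$. So $\dim\cD$ divides $\dim\cB$.
\end{proof}

\begin{lemma}\label{lem:noninj}
Suppose that coideal subalgebras $\cB_1,\cB_2$ generate $\cA$ and are free over a finite-dimensional $\cD$. Let $V_i\subseteq\cB_i$ be nonzero finite-dimensional coideals with
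\begin{equation}\label{eq:small}
\frac{\dim\cD}{\dim V_1}+\frac{\dim\cD}{\dim V_2}<1.
\end{equation}
Then no von Neumann subalgebra $N$ of $L^\infty(A)$ containing $V_1\cup V_2$ has a nonzero injective direct summand.
\end{lemma}

\begin{proof}
Let $H$ be the GNS space of $h$. Let $Q_i$ be the projection onto the closed span of $\cD$ and the reduced words that do not begin in $\cB_i^\circ$. Then $Q_1+Q_2\ge1$, and $Q_ibQ_i=E(b)Q_i$ for $b\in\cB_i$. So for an orthonormal basis $(e_j)$ of $V_i$ we have
\[
\Big\|\sum_je_jQ_ie_j^*\Big\|=\big\|(Q_ie_j^*e_kQ_i)_{j,k}\big\|\le\|T\|,\qquad\text{where } T=(E(e_j^*e_k))_{j,k}.
\]
To bound $\|T\|$, let $(f_l)$ be an orthonormal basis of $\cD$, and let $\xi=(\xi_k)$ be a tuple in $\cD$. Expanding the $\xi_k$ gives $\sum_ke_k\xi_k=\sum_lv_lf_l$, where $v_l\in V_i$ and $\sum_l\|v_l\|_2^2=\|\xi\|_2^2$. By \eqref{eq:basis},
\[
\langle\xi,T\xi\rangle=\Big\|\sum_lv_lf_l\Big\|_2^2\le\|\xi\|_2^2\,\Big\|\sum_lf_l^*f_l\Big\|=\|\xi\|_2^2\dim\cD.
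\]
So $\|T\|\le\dim\cD$.

Suppose that $Nz$ is a nonzero injective summand. Compressing by $z$, and then applying a conditional expectation onto $Nz$ and the trace, gives a state $\omega$ on $B(H)$ with $\omega(bY)=\omega(Yb)$ for $b\in N$ and $Y\in B(H)$. By \eqref{eq:basis},
\[
\omega(Q_i)\dim V_i=\omega\Big(\sum_je_jQ_ie_j^*\Big)\le\dim\cD.
\]
Since $\omega(Q_1)+\omega(Q_2)\ge1$, this contradicts \eqref{eq:small}.
\end{proof}

For a self-similar quantum group $A$, put $W=\{w\ne\varnothing:\cB_w\ne\cD_w\}$, and write $u\sim w$ if $a_{u,w}\ne0$ in $A$.

\begin{lemma}\label{lem:orbits}
The relation $\sim$ is an equivalence relation, and $W$ is a union of equivalence classes. If $W\cap X$ is empty, then so is $W$.
\end{lemma}

\begin{proof}
Reflexivity and symmetry follow by applying $\varepsilon$ and $\kappa$. Transitivity follows from $a_{t,u}\otimes a_{u,w}=(1\otimes a_{u,w})\Delta(a_{t,w})$.

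Suppose that $u\sim w$ and $\cB_u=\cD_u$. In Sweedler's notation, define a linear map $\Psi$ on $\cA\otimes\cA$ by $\Psi(c\otimes e)=c_{(1)}\otimes\kappa(a_{w,u}c_{(2)})\theta_{u,w}(e)$. By \eqref{eq:theta},
\[
\Psi(\theta_{t,u}(b)\otimes e)=\theta_{t,w}(b_{(1)})\otimes\theta_{u,w}(\kappa(b_{(2)})e).
\]
So $\Psi$ maps $\cD_u\otimes\cA$ into $\cD_w\otimes\cA$. For $b\in\cA_d$ it maps $\theta_{t,u}(b_{(1)})\otimes b_{(2)}\in\cB_u\otimes\cA$ to $\theta_{t,w}(b)\otimes a_{u,w}$. As $a_{u,w}\ne0$, we get $\theta_{t,w}(b)\in\cD_w$. Hence $\cB_w=\cD_w$.

Finally, if $\cB_y=\cD_y$, then $\theta_{x,y}(\cA_d)=\theta_{x,y}(\cA_{d-1})$ for all $x$, by \eqref{eq:columns}. Applying the maps $\theta_{u,v}$ gives $\cB_{vy}=\cD_{vy}$ for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By \eqref{eq:columns}, every $\cB_w$ is finite-dimensional. If $[w]$ is the equivalence class of $w$, then
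\begin{equation}\label{eq:dimD}
\dim\cD_w\le|[w]|\dim\cA_{d-1}.
\end{equation}
List $W$ as $w_1,w_2,\dots$ in order of length, and let $\cN_k$ be generated by $\cA_d$ and $\cB_{w_1},\dots,\cB_{w_k}$. Since $\cD_w\subseteq\cA_{|w|+d-1}$, induction shows that $\cA_{n+d}$ is generated by $\cA_d$ and the $\cB_w$ with $w\in W$ and $|w|\le n$. So $\cA=\bigcup_k\cN_k$, and $\cD_{w_k}\subseteq\cN_{k-1}\subseteq\cR_{w_k}$. By Theorem~\ref{thm:free}, the algebras $N_k=\cN_k''$ satisfy
\begin{equation}\label{eq:tower}
N_k=N_{k-1}\ast_{\cD_{w_k}}\cB_{w_k}.
\end{equation}

The hypothesis of (1) says exactly that $W\cap X$ is empty. Then $W$ is empty by Lemma~\ref{lem:orbits}, so $\cA=\cA_d$. This proves (1).

For (2), choose $y\in W\cap X$ and put $r=|[y]|$. We have $\cA_{d-1}\ne\cA_d$, since $\cB_y\ne\cD_y$. Adjoin to $\cA_d$, one at a time, the algebras $\cB_x$ with $x\in[y]\setminus\{y\}$. We stay inside $\cR_y$. Each step is a proper enlargement, because $x\in W$ and $\cB_x\cap\cD_x^\perp$ is orthogonal to $\cR_x$. So Lemma~\ref{lem:lagrange} and \eqref{eq:dimD} give
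\[
\dim\cR_y\ge2^r\dim\cA_{d-1}\ge2r\dim\cA_{d-1}\ge2\dim\cD_y,
\]
and also $\dim\cC_y\ge2\dim\cD_y$.

We claim that $\dim\cR_y$ and $\dim\cC_y$ are not both equal to $2\dim\cD_y$. If $\dim\cR_y=2\dim\cD_y$, then equality holds in \eqref{eq:dimD} for $y$, so $\theta_{y,y}$ is injective on $\cA_{d-1}$. By Proposition~\ref{prop:kernel} it is injective on $\cA$. Then $\dim\cC_y\ge\dim\cA>\dim\cR_y$, which proves the claim.

We can therefore choose finite-dimensional coideals $V_1\subseteq\cR_y$ and $V_2\subseteq\cC_y$ satisfying \eqref{eq:small}. They lie in some $\cN_{k_0}$. By \eqref{eq:tower}, (F1) and Lemma~\ref{lem:noninj}, each $N_k$ with $k\ge k_0$ is a finite direct sum of factors $L(\FF_s)$ with $1<s<\infty$. If $W$ is finite, this proves (2), and $\cA=\cA_n$ for some $n$.

It remains to treat infinite $W$. By (F3), the centres of the $N_k$ decrease for $k\ge k_0$. They are finite-dimensional, so they are all equal to one algebra $Z$ for $k\ge k_1$, say. By Lemma~\ref{lem:commute}, $Z\subseteq\cD_{w_k}$ for $k>k_1$. Hence, for a minimal projection $z\in Z$, we can cut down \eqref{eq:tower} to obtain
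\[
N_kz=N_{k-1}z\ast_{\cD_{w_k}z}\cB_{w_k}z\qquad(k>k_1).
\]
By Lemmas~\ref{lem:standard} and~\ref{lem:lagrange}, the inclusion $N_{k-1}z\subseteq N_kz$ is a standard embedding, and it raises the parameter by
\[
\frac1{h(z)}\Big(\frac1{\dim\cD_{w_k}}-\frac1{\dim\cB_{w_k}}\Big)\ge\frac1{2\dim\cD_{w_k}}.
\]
By \eqref{eq:dimD}, the sum of these lower bounds over one equivalence class is at least $1/(2\dim\cA_{d-1})$. By Lemma~\ref{lem:orbits}, $W$ is a union of infinitely many classes. So the parameters tend to infinity, and (F2) gives $L^\infty(A)z\cong L(\FF_\infty)$. This completes the proof of (2) and (3).
\end{proof}

\subsection{Classical patterns}

For a classical pattern group, the number of summands can be read off from the classical group.

\begin{cor}\label{cor:classical}
Let $P\le\Aut(X^{[d]})$, and suppose that $G=G_P$ is infinite. Let $H$ be the open subgroup of $G$ generated by the pointwise stabilisers of the sets $wX^{[d-1]}$, $w\ne\varnothing$. Then
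\[
L^\infty(A_{C(P)})\cong L(\FF_\infty)^{\oplus[G:H]}.
\]
\end{cor}

\begin{proof}
Put $A=A_{C(P)}$. The characters of $\cA$ are the elements of $G$. Let $\pi\colon\cA\to C(G)$ send $a_{u,v}$ to the indicator function of $\{g:g\cdot v=u\}$. Then $\pi(\cD_w)$ consists of the functions that are right invariant under the pointwise stabiliser of $wX^{[d-1]}$.

Since $G$ is infinite, it has a nontrivial element that fixes $X^{[d-1]}$ pointwise. A suitable restriction $g$ of this element fixes $X^{[d-1]}$, but not $X^{[d]}$, pointwise. For $w\ne\varnothing$, the automorphism that acts as $g$ on $wX^*$ and trivially elsewhere lies in $G$. It is separated from the identity by $\pi(\cB_w)$ but not by $\pi(\cD_w)$. So $W$ contains every nonempty word. By the proof of Theorem~\ref{thm:finite}, $L^\infty(A)$ is a finite direct sum of copies of $L(\FF_\infty)$, and its centre $Z$ lies in $\cD_v$ for all long enough $v$.

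Given $w\ne\varnothing$, choose such a $v$ outside $wX^*$. Then $Z\subseteq\cR_w$, and so $Z\subseteq\cD_w$ by Lemma~\ref{lem:commute}. Conversely, each $\cB_w$ is commutative by \eqref{eq:columns}, so an element that lies in all these $\cD_w$ is central. Thus $Z=\bigcap_{w\ne\varnothing}\cD_w$.

Next, $\pi$ is injective on each $\cB_w$. Indeed, characters extend along inclusions of commutative $C^*$-algebras. So, moving outwards from $w$ in the tree, we can extend any character of $\cB_w$ to a family of characters of all the $\cB_v$ in which those of $\cB_v$ and $\cB_{vy}$ agree on $\cD_{vy}$. By Remark~\ref{rmk:local}, such a family defines a character of $\cA$.

It follows that $\pi$ embeds $Z$ in $C(G/H)$. Conversely, a function in $C(G/H)$ has a unique preimage in each $\cD_w$, $w\ne\varnothing$. The preimages for $w$ and $wy$ coincide, since both lie in $\cB_w$. Those for two letters coincide, since both lie in $\cB_\varnothing$. So the function comes from $Z$, and $\dim Z=[G:H]$.
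\end{proof}

\begin{example}
For $|X|\le3$ we have $\A_1=C(\Sym(X))$, and so $\A_X=A_{C(\Sym(X))}$. Corollary~\ref{cor:classical} gives $L^\infty(\A_X)\cong L(\FF_\infty)\oplus L(\FF_\infty)$ for the binary tree, and $L^\infty(\A_X)\cong L(\FF_\infty)$ for the ternary tree.

Now let $G=G_P$ be the closure of the Grigorchuk group, with $P$ of depth four. The stabiliser of the first level is topologically generated by the conjugates of three of the standard generators, and each of these fixes some subtree $wX^*$ pointwise. As the tree is binary, $H$ is exactly this stabiliser, which has index two. So $A_{C(P)}$ is a self-similar quantum group whose abelianisation is $C(G)$ and whose von Neumann algebra is $L(\FF_\infty)\oplus L(\FF_\infty)$.
\end{example}

\end{document}
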